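\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wdt}{\operatorname{width}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ag}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Optimal Rate of Approximate Agreement]{Computing the Optimal Rate of
Approximate Agreement in Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
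We study how fast processes can approach agreement when an adversary picks the
communication graph of each round from a given set. Matching bounds are known
for a few such sets, but in general the known bounds are far apart. We close
this gap with a min--max theorem: the optimal contraction rate is the supremum
of the bounds that a valency argument gives on sets of multi-round
communication patterns. This rate is attained, does not depend on the dimension
of the inputs, and determines the leading constant in the round complexity of
approximate agreement. We show that it can be computed to any precision in
exponential space, and that comparing it exactly with a rational number is
undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Processes that communicate over unreliable links are often unable to agree on a
value exactly. For tasks such as clock synchronisation or sensor fusion it is
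enough that their values come close to each other \cite{DLPSW86}, and the
question is then how many rounds this takes. A standard way to describe the
links is a \emph{network model}, also called an oblivious message adversary. It
is a set of directed graphs, any one of which may determine who hears whom in a
given round. Lossy links, asynchronous rounds with crashes and iterated
immediate snapshots can all be described in this way.

It is well understood which network models admit agreement at all. Coulouma,
Godard and Peters \cite{CGP15} characterised those in which exact consensus is
solvable, and Paz et al.\ \cite{PRSSW22} gave an explicit decision procedure.
Charron-Bost, F\"ugger and Nowak \cite{CFN15} showed that the values can be
made to converge exactly when every graph has a rooted spanning tree. The speed
of convergence is known in some particular models, among them iterated
immediate snapshots \cite{HS06} and asynchronous rounds \cite{Fek94}. For real
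inputs, the midpoint algorithm contracts at rate $1/2$ if any two processes
always have a common in-neighbour, and an amortised version contracts at rate
$2^{-1/(n-1)}$ in every rooted model on $n$ processes \cite{CFN16}. Bounds for
inputs of higher dimension are given in \cite{FN18,AMS26}.

For an \emph{arbitrary} network model, the best lower bound we know of is due
to F\"ugger, Nowak and Schwarz \cite{FNS21}. If exact consensus is not
solvable, then no algorithm has a contraction rate below $1/(D+1)$, where $D$
is the diameter of an indistinguishability graph on the model. The upper bounds
above, on the other hand, make no use of the particular model. Even for models
with common in-neighbours, this leaves the optimal rate anywhere in the
interval $[1/(D+1),1/2]$, see \cite[Table~1]{FNS21}. To our knowledge, no
characterisation of the optimal rate was known, nor any method to approximate it.

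We settle this problem for all network models. The argument of \cite{FNS21} can
be applied to suitable sets of $s$-round communication patterns, which we call
\emph{traps}, and gives the lower bound $(D+1)^{-1/s}$ for a trap of diameter
$D$. We prove that the supremum of these bounds is the optimal rate. Our proof
is effective and yields an algorithm that approximates the rate to any
precision. We also prove that it is undecidable whether the rate exceeds a given
rational number, so approximation cannot be replaced by exact comparison.

The difficulty lies in passing from a bounded number of rounds to an unbounded
one. A short chain of indistinguishable $t$-round executions shows that $t$
rounds achieve little. But such a chain cannot simply be repeated. It may rely
on sets of processes whose uncertainty is about to disappear, or is costly to
maintain afterwards. We show that a chain can be made repeatable at a small
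cost if its first and last rounds already show all of its structure. Every
other chain begins or ends with simpler pieces, which we handle by induction.

\medskip
\textbf{Organisation.}
Section~\ref{sec:models} defines the problems and states the results.
In Section~\ref{sec:tours} we introduce tours, a form of indistinguishability
chains, and relate their width to the performance of algorithms.
Section~\ref{sec:traps} turns suitable tours into traps, and
Section~\ref{sec:deficit} derives a bound for all tours.
Section~\ref{sec:exact} contains the undecidability result, and in
Section~\ref{sec:concl} we assemble the proof of the main theorem.
Its main line is as follows.
\[ \text{no fast algorithm} \leadsto \text{narrow tour} \leadsto
   \text{trap of small diameter} \leadsto \text{lower bound on the rate.} \]

\section{Network Models and Agreement}\label{sec:models}

Throughout, $P$ is a set of $n\ge2$ processes. Inputs are taken from
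$\mathbb R^d$ with an arbitrary norm. None of our bounds depends on $d$ or on
the norm.

\begin{defi}
A \emph{communication graph} $G$ assigns to every $p\in P$ a set
$\In_G(p)\subseteq P$ of in-neighbours with $p\in\In_G(p)$. A \emph{network
model} $\cN$ is a non-empty set of communication graphs, and we write
$g=|\cN|$. A \emph{pattern} is a word over $\cN$. The model is \emph{rooted} if
each of its graphs has a process from which all others can be reached. It is
\emph{non-split} if in each of its graphs any two processes have a common
in-neighbour.
\end{defi}

Non-split models are rooted. Since convergence is impossible in models that are
not rooted \cite{CFN15}, we assume that $\cN$ is rooted.

\textbf{Algorithms.}
Algorithms are deterministic and may depend on $\cN$. Each process $p$ starts
with its name and an input $x_p$. In a round with graph $G$ it receives the
states of the processes in $\In_G(p)$, together with their names, and computes
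its next state. Every state determines an output in $\mathbb R^d$.
A \emph{configuration} $C$ lists the states of all processes, and $Cu$ is the
configuration reached from $C$ under the pattern $u$.

\textbf{Approximate agreement.}
An algorithm \emph{achieves $\eps$ in $t$ rounds} if, for all inputs $x$ and
all patterns in $\cN^t$, the outputs after round $t$ lie in the convex hull of
the inputs and have diameter at most $\eps\cdot\diam(x)$. Let $\eps_t$ be the
infimum of the values that can be achieved in $t$ rounds.

\textbf{Asymptotic consensus.}
An algorithm \emph{solves asymptotic consensus} if in every infinite execution
all outputs converge to a common limit in the convex hull of the inputs.
Following \cite{FNS21}, the \emph{valency} $Y^*(C)$ is the set of limits of the
executions that continue from $C$. The \emph{contraction rate} of the algorithm is
\[ \sup\ \limsup_{t\to\infty}\ \big(\diam Y^*(C_t)\big)^{1/t}, \]
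where the supremum is over all executions $C_0,C_1,\dots$ The \emph{optimal
contraction rate} $\rho$ is the infimum of this quantity over all algorithms.

\subsection{Traps}

For patterns $u,v$ of equal length and $S\subseteq P$ we define the
\emph{agreement set} $\ag uv_S$. If $u$ and $v$ are empty, it is $S$. Further,
\[ \ag{uG}{vH}_S=\{p\in P:\ \In_G(p)=\In_H(p)\subseteq\ag uv_S\}. \]
We abbreviate $\ag uv_P$ to $\ag uv$. If $C$ and $C'$ agree on the states of
the processes in $S$, then $Cu$ and $C'v$ agree on those in $\ag uv_S$. The set
$\ag uu_S$ consists of the processes that have heard in $u$, directly or
indirectly, only from members of $S$. The following facts are immediate by
induction on the length of the patterns.

\begin{lem}\label{lem:basic}
Let $|u|=|v|=|w|$ and $|u'|=|v'|$.
\begin{enumerate}[(i)]
\item $\ag uv_S=\ag vu_S\subseteq S$, this set is monotone in $S$, and $\ag uu=P$.
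\item $\ag{uu'}{vv'}_S=\ag{u'}{v'}_{S'}$ for $S'=\ag uv_S$.
\item $\ag uv_S\cap\ag vw_{S'}\subseteq\ag uw_{S\cap S'}$. In particular,
  $\ag uv_S\subseteq\ag vv_S$.
\end{enumerate}
\end{lem}

A set $T\subseteq P$ is \emph{closed} in $G$ if $\In_G(p)\subseteq T$ for all
$p\in T$. It is closed in a pattern $u$ if it is closed in all graphs of $u$,
and then $\ag uu_T=T$.

\begin{defi}\label{def:trap}
Let $s\ge1$ and $\emptyset\ne\cK\subseteq\cN^s$. A non-empty set $T\subseteq P$
is \emph{persistent} if it is closed in some $u\in\cK$. Two patterns
$u,v\in\cK$ are \emph{linked} if $\ag uv$ includes a persistent set. We call
$\cK$ a \emph{trap of length $s$} if the persistent sets have empty
intersection and the graph of links on $\cK$ is connected. The diameter of this
graph is denoted by $D(\cK)$.
\end{defi}

For $\cK=\cN$, the number $D(\cK)$ is the $\alpha$-diameter of \cite{FNS21}.
Traps of length $1$ are the obstacles to exact consensus that underlie
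\cite{CGP15,PRSSW22}.

\begin{exa}\label{ex:link}
Let $P=\{1,2\}$ and $\cN=\{H_0,H_1,H_2\}$. In $H_0$ both messages arrive, and
in $H_p$ only the message to $p$ is lost. The sets $\{1\}$ and $\{2\}$ are
closed in $H_1$ and $H_2$, respectively. Figure~\ref{fig:link} shows the links,
so $\cN$ is a trap of diameter $2$. The optimal rate in this model is known to
be $1/3$ \cite{FNS21}.
\end{exa}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\node[draw,circle] (a) at (-2.5,0) {$H_1$};
\node[draw,circle] (b) at (0,0) {$H_0$};
\node[draw,circle] (c) at (2.5,0) {$H_2$};
\draw (a) -- node[above] {\small$\{2\}$} (b);
\draw (b) -- node[above] {\small$\{1\}$} (c);
\end{tikzpicture}
\caption{A trap for two processes, with the agreement sets of its links.}
\label{fig:link}
\end{figure}

Our results are stated in terms of the number
\[ \Lambda=\Lambda(\cN)=\inf\big\{(D(\cK)+1)^{1/s}:\ s\ge1,\
   \cK\text{ is a trap of length }s\big\}, \]
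with $\Lambda=\infty$ and $1/\Lambda=0$ if there is no trap.

\begin{thm}\label{thm:main}
Let $\cN$ be a rooted network model with $g$ graphs on $n$ processes, and let
$c=(5n)^{2g}\ln(14g)$.
\begin{enumerate}[(a)]
\item The optimal contraction rate is $\rho=1/\Lambda$, and some algorithm attains it.
\item If $\Lambda=\infty$, then $2^n$ rounds suffice for exact agreement.
  Otherwise $1<\Lambda\le g$, and for all $t\ge1$
  \[ \tfrac14\,\Lambda^{-t}\ \le\ \eps_t\ \le\
     2n^2\,\Lambda^{-t}\exp\big(c\,t^{1-1/(2g)}\big). \]
\item Given $\cN$ and an integer $m>0$, one can decide whether
  $\Lambda=\infty$ and, if not, compute $r\in\mathbb Q$ with
  $|\Lambda-r|<1/m$. This takes exponential space.
\end{enumerate}
\end{thm}

In particular, if $\Lambda$ is finite, the number of rounds needed to achieve
$\eps$ is $(1+o(1))\log_\Lambda(1/\eps)$ as $\eps\to0$.

\begin{thm}\label{thm:undec}
Given a non-split network model $\cN$ and an integer $r$, it is undecidable
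whether $\Lambda(\cN)<r$.
\end{thm}

\section{Tours}\label{sec:tours}

Lower bounds for approximate agreement usually come from chains of
indistinguishable executions, as in \cite{Fek94,HS06}. In this section we give
such chains a form in which they can be cut both between executions and between
rounds. We then show that they determine $\eps_t$ up to a constant factor.

We write $(i,i']$ for the set of rounds $i+1,\dots,i'$, and $u(i,i']$ for the
corresponding factor of a pattern $u$.

\begin{defi}
A \emph{tour} $\Pi$ of \emph{depth} $t\ge0$ consists of patterns
$u_0,\dots,u_\ell\in\cN^t$ and sets $S_1,\dots,S_\ell\subseteq P$ such that
\[ S_1\cap\dots\cap S_\ell=\emptyset \qquad\text{and}\qquad
   \ag{u_{j-1}}{u_j}_{S_j}\ne\emptyset\quad\text{for }j=1,\dots,\ell. \]
The numbers $1,\dots,\ell$ are its \emph{steps}. The \emph{label} of step $j$
at \emph{level} $i\le t$ is
\[ L_j^i=\ag{u_{j-1}(0,i]}{u_j(0,i]}_{S_j}. \]
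For an interval $J$ of steps let $L_J^i=\bigcap_{j\in J}L_j^i$. We call $J$
\emph{void at level $i$} if $L^i_J=\emptyset$. The \emph{width} of $\Pi$ is the
largest number of disjoint intervals that are void at level $t$. Finally, $N_t$
is the least width of a tour of depth $t$, and $N_t=\infty$ if there is none.
\end{defi}

Labels are non-empty and can only shrink as the level grows. Hence the interval
of all steps is void at every level, and every void interval has at least two
steps. So $1\le\wdt(\Pi)\le\ell/2$. By Lemma~\ref{lem:basic}(ii) and (iii), for
$J=\{j+1,\dots,j'\}$ and $i\le i'$ we have
\begin{equation}\label{eq:merge}
 L_J^{i'}\subseteq\ag{u_j(i,i']}{u_{j'}(i,i']}_{L_J^i}.
\end{equation}

\begin{exa}
In Example~\ref{ex:link}, the patterns $H_1,H_1,H_0,H_2,H_2$ and the sets
$\{1\},P,P,\{2\}$ form a tour of depth $1$. Its labels at level $1$ are
$\{1\},\{2\},\{1\},\{2\}$, so its width is $2$.
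\end{exa}

\subsection{Cutting Tours}

\begin{lem}\label{lem:shorten}
The steps of a tour of depth $t$ and width $w$ can be partitioned into at most
$2w+1$ intervals, none of them void at level $t$. Consequently, there is a tour
of depth $t$ with at most $2w+1$ steps.
\end{lem}

\begin{proof}
Take such a partition $J_1,\dots,J_r$ with $r$ minimal. The union of two
consecutive intervals is void at level $t$, so $\lfloor r/2\rfloor\le w$. By
\eqref{eq:merge}, the patterns at the boundaries of the intervals form a tour
together with the sets $L^0_{J_1},\dots,L^0_{J_r}$.
\end{proof}

Suppose that $J=\{j+1,\dots,j'\}$ is void at level $i$, and let $i\le i'\le t$.
The patterns $u_j(i,i'],\dots,u_{j'}(i,i']$ and the sets
$L^i_{j+1},\dots,L^i_{j'}$ form a tour of depth $i'-i$. We call it a
\emph{subtour on $(i,i']$}. Its labels are those of $\Pi$ for the steps in $J$
and the levels $i,\dots,i'$.

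\begin{lem}\label{lem:split}
For every partition of the rounds of a tour $\Pi$ into intervals, there are
subtours, one on each interval, the product of whose widths is at most $\wdt(\Pi)$.
\end{lem}

\begin{proof}
By induction it is enough to treat two intervals $(0,i]$ and $(i,t]$. Let $w$
be the width of the subtour on $(0,i]$ that keeps all steps. There are $w$
disjoint intervals of steps that are void at level $i$, and each defines a
subtour on $(i,t]$. The widths of these subtours add up to at most $\wdt(\Pi)$,
so one of them has width at most $\wdt(\Pi)/w$.
\end{proof}

It follows that $N_{s+t}\ge N_sN_t$. By Fekete's lemma we may therefore define
\begin{equation}\label{eq:lambda}
 \lambda=\lim_{t\to\infty}N_t^{1/t}=\sup_{t\ge1}N_t^{1/t}\in[1,\infty].
\end{equation}
Our aim is to show that $\lambda=\Lambda$.

\subsection{Tours and Algorithms}

\begin{prop}\label{prop:eps}
No algorithm achieves less than $1/(2N_t+2)$ in $t$ rounds, and some algorithm
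achieves $2n^2/N_t$. If $N_t=\infty$, both numbers are read as $0$.
\end{prop}

\begin{proof}
For the lower bound, let $N_t$ be finite and take a tour with $\ell\le2N_t+1$
steps from Lemma~\ref{lem:shorten}. Fix a unit vector $e$. Let $x^j_q=0$ if
$q\in S_1\cap\dots\cap S_j$, and $x^j_q=e$ otherwise. Then $x^0$ is constantly
$0$, $x^\ell$ is constantly $e$, and $x^{j-1}$ and $x^j$ agree on $S_j$.
Consider the $\ell+1$ executions with inputs $x^j$ and pattern $u_j$. All
outputs are $0$ in the first and $e$ in the last, and consecutive executions
have an output in common. An algorithm that achieves $\eps$ thus satisfies
$(\ell+1)\eps\ge1$.

For the upper bound, the processes forward all inputs and in-neighbourhoods
that they know of. The \emph{view} of $p$ in $u\in\cN^t$ consists of its name
and its record of in-neighbourhoods, without the inputs. So $p$ has the same
view in $u$ and $v$ exactly when $p\in\ag uv$. Call two views adjacent if they
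occur in a common pattern. For $q\in P$, let
$f_q(\omega)\in\mathbb N\cup\{\infty\}$ be the distance from the view $\omega$
to the set of views that have not heard from $q$. We claim that
\begin{equation}\label{eq:far}
 \max_{q}f_q(\omega)\ge N_t/n-1/2\qquad\text{for every view }\omega.
\end{equation}

Suppose that the maximum is a finite number $r$, and let $\omega$ occur in
$v_0$. For each $q$, take a path $\omega=\omega_0,\dots,\omega_k$ with $k\le r$
to a view that has not heard from $q$. Let $v_i$ be a pattern in which
$\omega_{i-1}$ and $\omega_i$ occur. In the sequence
$v_0,\dots,v_k,v_k,\dots,v_0$, give the middle step the set $P\setminus\{q\}$
and all other steps the set $P$. Each step then has a non-empty agreement set.
Concatenating these sequences for all $q$ gives a tour with at most $n(2r+1)$
steps. Hence $N_t\le n(2r+1)/2$, which is \eqref{eq:far}.

If $N_t=\infty$, a process with view $\omega$ outputs $x_q$ for the least $q$
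with $f_q(\omega)=\infty$. Adjacent views choose the same $q$, so agreement is
exact. If $N_t<n$, each process outputs its own input. Otherwise put
$R=N_t/(2n)$ and $h_q(\omega)=\min\{f_q(\omega),R\}$. By \eqref{eq:far},
$\|h(\omega)\|_1\ge R$. A process with view $\omega$ outputs
\[ \sum_q\mu_q(\omega)\,x_q,\qquad\text{where }
   \mu(\omega)=h(\omega)/\|h(\omega)\|_1. \]
It can do so because $\mu_q(\omega)=0$ if it has not heard from $q$. Adjacent
views satisfy $\|h(\omega)-h(\omega')\|_1\le n$, and therefore
$\|\mu(\omega)-\mu(\omega')\|_1\le2n/R$. Since these are probability vectors,
the two outputs differ by at most $(n/R)\diam(x)=(2n^2/N_t)\diam(x)$.
\end{proof}

In a rooted model and for $d=1$, the diameter can be halved every $n-1$ rounds
\cite{CFN16}. So the numbers $N_t$ are unbounded, and $\lambda>1$.

\begin{prop}\label{prop:alg}
Some algorithm solves asymptotic consensus with contraction rate at most $1/\lambda$.
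\end{prop}

\begin{proof}
The algorithm runs in phases of lengths $1,2,3,\dots$ In phase $i$ it applies
the $i$-round algorithm of Proposition~\ref{prop:eps} to the current outputs,
and it changes them only at the end of the phase. The convex hulls of the
outputs are nested. Phase $i$ multiplies their diameter by at most
$\theta_i=2n^2/N_i$, and $\theta_i^{1/i}\to1/\lambda<1$. Thus the outputs
converge to a common limit. During phase $k+1$ the valency has diameter at most
$\theta_1\cdots\theta_k\diam(x)$, and the number of the round is
$(1+o(1))(1+\dots+k)$. This gives the stated rate.
\end{proof}

The next proposition is the valency argument of F\"ugger, Nowak and Schwarz
\cite{FNS21}, applied to blocks of rounds. We include its short proof.

\begin{prop}\label{prop:valency}
If $\cK$ is a trap of length $s$ and diameter $D$, then $\rho\ge(D+1)^{-1/s}$.
\end{prop}

\begin{proof}
Fix an algorithm. Let $Y(C)\subseteq Y^*(C)$ be the set of limits reached from
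$C$ by infinite sequences of blocks from $\cK$. If $C$ and $C'$ agree on a
persistent set $T$, then $Y(C)\cap Y(C')\ne\emptyset$. Indeed, they continue to
agree on $T$ when a block in which $T$ is closed is repeated forever.

Change the inputs from $0$ to a unit vector $e$, one process at a time. Every
process lies outside some persistent set, so the sets $Y$ of consecutive
initial configurations intersect. The first of them is $\{0\}$ and the last is
$\{e\}$. Hence $\diam Y(C_0)>0$ for some initial configuration $C_0$.

For every $C$ we have $Y(C)=\bigcup_{u\in\cK}Y(Cu)$, and $Y(Cu)$ meets $Y(Cv)$
if $u$ and $v$ are linked. Any two points of $Y(C)$ are therefore joined by a
chain of at most $D+1$ of these sets, and
$\diam Y(Cu)\ge\diam Y(C)/(D+1)$ for some $u\in\cK$. Choosing such a block
again and again gives an execution with
$\diam Y^*(C_{ks})\ge(D+1)^{-k}\diam Y(C_0)$ for all $k$.
\end{proof}

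Propositions~\ref{prop:alg} and~\ref{prop:valency} together give
\begin{equation}\label{eq:easy}
 1/\Lambda\le\rho\le1/\lambda.
\end{equation}

\section{From Tours to Traps}\label{sec:traps}

It remains to prove $\Lambda\le\lambda$, and for this we have to construct
traps. Without any control on the diameter this is easy. The following argument
is close to the refinement procedure of \cite{PRSSW22}.

\begin{lem}\label{lem:oneround}
If $N_{2^n}<\infty$, then there is a trap of length $1$, and $\Lambda\le g$.
\end{lem}

\begin{proof}
Take a tour of depth $2^n$. Let $\cF_i$ be the family of all subsets of $P$
that include a label of level $i$. These families increase with $i$, are
non-empty, and do not contain $\emptyset$. So $\cF_{i-1}=\cF_i$ for some $i$.
Let $\cK$ be the set of graphs that occur in round $i$ of the tour.

A minimal member $T$ of $\cF_{i-1}$ is a label $L_j^{i-1}$. Since $L_j^i$ is a
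subset of $T$ and belongs to the same family, it equals $T$. Thus $T$ is closed
in the $i$-th graph of $u_j$. It follows that every label of level $i$ includes
a persistent set. These labels have empty intersection, and $L_j^i$ is included
in the agreement set of the $i$-th graphs of $u_{j-1}$ and $u_j$. Hence $\cK$
is a trap, and $D(\cK)+1\le|\cK|\le g$.
\end{proof}

To obtain a trap whose diameter is close to the width of a tour, we need the
tour to show the same structure at its beginning and at its end.

\begin{defi}
A \emph{switch} of a tour in round $i$ is the pair formed by the $i$-th graphs
of $u_{j-1}$ and $u_j$, for some step $j$. The two graphs may be equal. For a
set $I$ of rounds, let $\approx_I$ be the symmetric and transitive closure of
the set of switches in these rounds. It is an equivalence relation on the
graphs that occur in these rounds. We write $\approx$ if $I$ contains all
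rounds of the tour, and we call $I$ \emph{full} if ${\approx_I}={\approx}$.
\end{defi}

\begin{lem}\label{lem:extract}
Let $\Pi$ be a tour of depth $t$ and width $w$, and let $0<a<b<t$. Suppose that
$(0,a]$ is full and that $(b,t]$ can be partitioned into $n$ full intervals.
Then there is a trap $\cK$ of length $s=b-a$ with $D(\cK)+1\le14gsw$.
\end{lem}

\begin{proof}
All graphs in round $i$ of $\Pi$ belong to one class $K_i$ of $\approx$. We put
\[ \cK=K_{a+1}K_{a+2}\cdots K_b\subseteq\cN^s. \]
Call a non-empty set $T\subseteq P$ \emph{stable} if every class of $\approx$
contains a graph in which $T$ is closed. Stable sets are persistent for $\cK$.
Call a set \emph{good} if it includes a stable set.

By Lemma~\ref{lem:shorten}, partition the steps into $r\le2w+1$ consecutive
intervals $J_1,\dots,J_r$, none of them void at level $t$. Let $z_0,\dots,z_r$
be the patterns at their boundaries, and write $T_k^i=L^i_{J_k}$.

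\medskip
\emph{Claim 1. Each set $T_k^b$ is good.}

The chain $T_k^b\supseteq T_k^{b+1}\supseteq\dots\supseteq T_k^t\ne\emptyset$
has at most $n-1$ strict inclusions. So one of the $n$ full intervals, say $I$,
has $T_k^{i-1}=T_k^i=T$ for all $i\in I$ and a single set $T$. Let $i\in I$,
and let $G$ and $G'$ be the $i$-th graphs of $z_{k-1}$ and $z_k$. By
\eqref{eq:merge} we have $T\subseteq\ag G{G'}_T$, so $T$ is closed in
$G\in K_i$. Since $I$ is full, every class is $K_i$ for some $i\in I$. Hence
$T$ is stable, and $T\subseteq T_k^b$. This proves the claim.

\medskip
The sets $T_1^b,\dots,T_r^b$ have empty intersection. By Claim~1, so do the
persistent sets of $\cK$. It remains to bound distances in the graph of links.
For $a\le i\le b$ write $z_k^i=z_k(i,b]\in K_{i+1}\cdots K_b$. By
\eqref{eq:merge} and Claim~1,
\begin{equation}\label{eq:good}
 \ag{z_{k-1}^i}{z_k^i}_{T_k^i}\ \text{ is good for }k=1,\dots,r.
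\end{equation}

\emph{Claim 2. Let $a<i\le b$ and $h\in K_{a+1}\cdots K_{i-1}$. Let
$G,G'\in K_i$ form a switch in one of the rounds $(0,a]$. Then the distance
between $hGz_0^i$ and $hG'z_0^i$ is at most $7w$.}

Let the switch occur at step $j\in J_k$ in round $i_0\le a$. Then
$T_k^i\subseteq L_j^{i_0}\subseteq\ag G{G'}$. Consider the sequence
\[ hGz_0^i,\ hGz_1^i,\ \dots,\ hGz_k^i,\ hG'z_k^i,\ \dots,\ hG'z_1^i,\ hG'z_0^i \]
of patterns in $\cK$. Every move other than the middle one has an agreement set
of the form $\ag{z_{l-1}^i}{z_l^i}$, which is good by \eqref{eq:good}. For the
middle move, Lemma~\ref{lem:basic} gives
\[ \ag{hGz_k^i}{hG'z_k^i}=\ag{z_k^i}{z_k^i}_{\ag G{G'}}
   \supseteq\ag{z_{k-1}^i}{z_k^i}_{T_k^i}, \]
which is good as well. So all moves are links. There are $2k+1\le4w+3\le7w$ of
them, which proves the claim.

\medskip
Since $(0,a]$ is full, any two graphs in $K_i$ are joined, within $K_i$, by at
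most $g-1$ switches from the rounds $(0,a]$. Now let
$H_{a+1}\cdots H_b\in\cK$ be arbitrary, and consider the patterns
\[ y_i=H_{a+1}\cdots H_i\,z_0^i\qquad(a\le i\le b). \]
The patterns $y_{i-1}$ and $y_i$ differ at most in the factor $K_i$, and both
end with $z_0^i$. By Claim~2 their distance is at most $7w(g-1)$. Thus every
pattern in $\cK$ is within distance $7w(g-1)s$ of $y_a=z_0^a$. So $\cK$ is a
trap, and $D(\cK)+1\le14w(g-1)s+1\le14gsw$.
\end{proof}

\section{Lower Bounds on the Width}\label{sec:deficit}

In this section we assume that $\Lambda\le g$, and we show that no tour of
depth $t$ is much narrower than $\Lambda^t$. Lemma~\ref{lem:extract} gives this
for tours with short full intervals at both ends. From any other tour we can
split off pieces that are simpler in the following sense.

\begin{defi}
The \emph{rank} of a tour is twice the number of graphs that occur in it, minus
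the number of classes of $\approx$. With $\alpha=\ln\Lambda$, the
\emph{deficit} of a tour $\Pi$ of depth $t$ is
\[ \df(\Pi)=\alpha t-\ln\wdt(\Pi). \]
Let $\delta_k(t)$ be the least non-negative upper bound on the deficits of the
tours of rank at most $k$ and depth at most $t$.
\end{defi}

The rank lies between $0$ and $2g-1$. It is $0$ only for tours of depth $0$, so
$\delta_0(t)=0$. The deficit of a tour of depth $t$ is at most $\alpha t$.

The rank is the number of graphs that occur plus the number of edges in a
spanning forest of $\approx$. It is therefore strictly monotone in the relation
$\approx$. The relation of a subtour on $I$ is included in $\approx_I$. Hence
\emph{no subtour has larger rank than the whole tour, and a subtour on an
interval that is not full has smaller rank}. Moreover, the deficit of a tour is
at most the sum of the deficits of the subtours given by Lemma~\ref{lem:split}.

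\begin{lem}\label{lem:rec}
For all integers $k,m,t\ge1$,
\[ \delta_k(t)\le2\alpha m+\ln(14gt)+\frac{nt}{m}\big(\delta_{k-1}(m)+\alpha\big). \]
\end{lem}

\begin{proof}
Fix $k$ and $m$, and call the right-hand side $B(t)$. It is positive and
increasing. With $X=n(\delta_{k-1}(m)+\alpha)$ we have $B(t-m)+X\le B(t)$ for
$t>m$. We show by induction on $t\ge1$ that $\df(\Pi)\le B(t)$ for every tour
$\Pi$ of depth $t$ and rank at most $k$. If $t\le2m$, then
$\df(\Pi)\le2\alpha m$. So let $t>2m$.

\emph{Case 1: $(0,m]$ is not full.}
Apply Lemma~\ref{lem:split} to $(0,m]$ and $(m,t]$. The first subtour has rank
at most $k-1$, and the induction hypothesis applies to the second. Hence
$\df(\Pi)\le\delta_{k-1}(m)+B(t-m)\le B(t)$.

\emph{Case 2: $(t-m,t]$ cannot be partitioned into $n$ full intervals.}
Remove the shortest full initial segment from $(t-m,t]$, and repeat this as
long as possible. Supersets of full intervals are full, so at most $n-1$
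segments are removed. What remains is not full. Each removed segment consists
of a possibly empty interval that is not full, followed by one round. Thus
$(t-m,t]$ is partitioned into at most $n$ intervals that are not full and at
most $n-1$ single rounds. Apply Lemma~\ref{lem:split} to these intervals and
$(0,t-m]$. This gives
\[ \df(\Pi)\le B(t-m)+n\,\delta_{k-1}(m)+(n-1)\alpha\le B(t). \]

\emph{Case 3: neither of the above.}
Then Lemma~\ref{lem:extract} applies with $a=m$ and $b=t-m$. By the definition
of $\Lambda$ we obtain $\Lambda^{t-2m}\le14gt\cdot\wdt(\Pi)$, that is,
$\df(\Pi)\le2\alpha m+\ln(14gt)\le B(t)$.
\end{proof}

\begin{prop}\label{prop:width}
If $\Lambda\le g$, then $N_t\ge\Lambda^t\exp\big(-c\,t^{1-1/(2g)}\big)$ for all
$t\ge1$, where $c=(5n)^{2g}\ln(14g)$.
\end{prop}

\begin{proof}
Let $h=\ln(14g)$, so that $h\ge\max\{1,\alpha\}$. We show by induction on $k$ that
\[ \delta_k(t)\le(5n)^k\,h\,t^{k/(k+1)}\qquad\text{for all }t\ge1. \]
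This holds for $k=0$. For $k\ge1$, put $\tau=t^{k/(k+1)}$ and
$m=\lceil\tau\rceil\le2\tau$, and use Lemma~\ref{lem:rec}. Its first term is at
most $4h\tau$. Its second term is at most $2h\tau$, because
$\ln t\le\sqrt t\le\tau$. By the induction hypothesis, its third term is at most
\[ \frac{nt}{m}\cdot2(5n)^{k-1}h\,m^{(k-1)/k}
   =2n(5n)^{k-1}h\,t\,m^{-1/k}\le2n(5n)^{k-1}h\tau. \]
Since $6\le3n$, the sum is at most $(5n)^kh\tau$. The proposition follows by
taking $k=2g-1$.
\end{proof}

\section{Exact Rates}\label{sec:exact}

We now show that network models can simulate products of matrices, and derive
Theorem~\ref{thm:undec} from this. We work with the number $\lambda$ of
\eqref{eq:lambda}. Its equality with $\Lambda$ is proved in
Section~\ref{sec:concl}, independently of this section.

\subsection{Models for Matrix Products}

Let $M_1,\dots,M_k$ be $r\times r$ matrices of non-negative integers with
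positive diagonals, and let $A_\sigma=I+2M_\sigma$. For a word
$w=\sigma_1\cdots\sigma_t$ put $A_w=A_{\sigma_1}\cdots A_{\sigma_t}$. Let $a_t$
be the least row sum $(A_w\one)_i$, taken over all rows $i$ and all words $w$
of length $t$.

\begin{prop}\label{prop:matrices}
From $M_1,\dots,M_k$ one can construct a non-split network model with
$\lambda=\lim_{t\to\infty}a_t^{1/t}$.
\end{prop}

\begin{proof}
\textbf{Trees.}
For each $\sigma\in\{1,\dots,k\}$ we build a tree whose edges have colours in
$\{0,\dots,r\}$. It has a centre $v_0^\sigma$ and, for $i=1,\dots,r$, a path
from the centre to a leaf $v_i^\sigma$. Starting at the centre, the colours on
this path are
\[ j_1,\ 0,\ j_2,\ 0,\ \dots,\ j_m,\ 0, \]
where $j_1=i$ and each $j\in\{1,\dots,r\}$ occurs $M_\sigma(i,j)$ times among
$j_1,\dots,j_m$. We call the vertices $v_p^\sigma$ \emph{$p$-special}. Adjacent
edges have different colours, and no edge of colour $p$ meets a $p$-special
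vertex. Let $V$ be the disjoint union of the vertex sets of the $k$ trees.

\textbf{Graphs.}
Let $U_p=\{p\}\times\mathbb Z_{k+2}$ for $p=0,\dots,r$, and let $U$ be the union
of these sets. The processes are the elements of $U$ and one process $z_v$ for
each $v\in V$. The model has one graph for each $v\in V$, which we also denote
by $v$. Its in-neighbourhoods are $\In_v(z_{v'})=U\cup\{z_v,z_{v'}\}$ and
\[ \In_v(p,a)=\begin{cases}
   U_p\setminus\{(p,a+\sigma)\}&\text{if }v=v_p^\sigma,\\
   U\cup\{z_v,z_{\bar v}\}&\text{if $v$ is not $p$-special.}
   \end{cases} \]
Here $\bar v$ is the other end of the edge of colour $p$ at $v$, and $\bar v=v$
if there is no such edge. All these graphs are non-split, because $|U_p|\ge3$.
The definition has two direct consequences.
\begin{itemize}
\item For $v\ne v'$, the set $\ag v{v'}$ is $U_p$ if $vv'$ is an edge of colour
  $p$, and it is empty if $vv'$ is not an edge.
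\item The set $\ag v{v'}_{U_p}$ is $U_p$ if $v=v'$ is $p$-special, and it is
  empty otherwise.
\end{itemize}
Hence two distinct patterns have a non-empty agreement set exactly when they
are of the form $hvy$ and $hv'y$, where $vv'$ is an edge of some colour $p$ and
$y$ consists of $p$-special vertices. Call such patterns adjacent.

\textbf{Distances.}
Adjacent patterns use the same tree in each round. For
$w=\sigma_1\cdots\sigma_t$, let $\Gamma_w$ be the adjacency graph on the
patterns that use tree $\sigma_i$ in round $i$, and let
$c_p^w=v_p^{\sigma_1}\cdots v_p^{\sigma_t}$. The graph $\Gamma_{\sigma w}$
consists of one copy of $\Gamma_w$ for each vertex of tree $\sigma$. For each
edge $vv'$ of colour $p$, a single edge joins $vc_p^w$ to $v'c_p^w$. By
induction, every $\Gamma_w$ is a tree.

Let $\ell_w(i)$ be the distance from $c_0^w$ to $c_i^w$. On the path from
$c_0^{\sigma w}$ to $c_i^{\sigma w}$, the first letter crosses $2m$ edges. The
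rest of the pattern visits
$c_0^w,c_{j_1}^w,c_0^w,\dots,c_{j_m}^w,c_0^w,c_i^w$ in this order. Therefore
\[ \ell_{\sigma w}(i)+1=\big(\ell_w(i)+1\big)
   +2\sum_{l=1}^m\big(\ell_w(j_l)+1\big), \]
and by induction $\ell_w(i)+1=(A_w\one)_i$.

\textbf{Tours.}
Take the path from $c_0^w$ to $c_i^w$, with the set $P$ on all its steps. Repeat
its first pattern with the set $U_0$, and its last pattern with the set $U_i$.
This is a tour with $\ell_w(i)+2$ steps, so $N_t\le a_t$.

Conversely, let $t\ge2$ and take a tour with at most $2N_t+1$ steps. Its
patterns form a walk, with pauses, in one tree $\Gamma_{\sigma w}$, where
$|w|=t-1$. Each $x\in U$ is missing from some $S_j$, and then some process $y$
has not heard from $x$ in $u_j$. The only processes that do not hear all of $U$
in a round are those of $U_p$ in a $p$-special graph, and they hear only
members of $U_p$. Going back from the last round, we see that $y\in U_p$ and
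$u_j=c_p^{\sigma w}$ for some $p$. In two $p$-special rounds, $y$ hears from
all of $U_p$. Hence $x\notin U_p$.

Taking $x\in U_0$ shows that the walk visits $c_i^{\sigma w}$ for some $i\ge1$.
Taking $x\in U_i$ shows that it also visits $c_p^{\sigma w}$ for some $p\ne i$.
The copy of $\Gamma_w$ at the leaf $v_i^\sigma$ can be left only through
$v_i^\sigma c_0^w$. So the walk has at least $\ell_w(i)+1\ge a_{t-1}$ steps.
Altogether $N_t\le a_t\le2N_{t+1}+1$ for $t\ge1$, which proves the proposition.
\end{proof}

\begin{exa}
For the single matrix
$M_1=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ we get
$A_1=\left(\begin{smallmatrix}3&2\\2&5\end{smallmatrix}\right)$ and
$\lambda=4+\sqrt5$. No positive power of this number is an integer. So no
single trap, of whatever length, gives the optimal bound in this model.
\end{exa}

\subsection{Probabilistic Automata}

A probabilistic automaton is given by rational row-stochastic matrices $R_a$,
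one for each letter $a$, a standard unit vector $e$ and a $0/1$-vector $f$. We
use the following classical result, see \cite[Theorem~1]{Rote24} for a proof.

\begin{thm}\label{thm:pfa}
Given a probabilistic automaton, it is undecidable whether
$e^{\top}R_wf>1/2$ for some word $w$.
\end{thm}

The rank-one reset matrix in the next proof is a device of Blondel and
Tsitsiklis \cite{BT00}. We then pass to idempotent matrices, since these can be
approximated by scaled powers of matrices of the form $I+2M$.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given an automaton, put $\gamma=\frac32\one-f$ and
$\val(w)=e^\top R_w\gamma$. The question is whether $\val(w)<1$ for some word
$w$. Add a letter $\#$ with $R_\#=\gamma e^\top$. For all letters $a$,
including $\#$, and for one further symbol $*$, define
\[ Q_a=\begin{pmatrix}0&R_a\\0&I\end{pmatrix},\qquad
   Q_*=\begin{pmatrix}I&0\\I&0\end{pmatrix}. \]
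These matrices are non-negative and idempotent. Let $b$ be a common denominator
of their entries, and apply Proposition~\ref{prop:matrices} to the matrices
$M_\sigma=I+bQ_\sigma$. Then
\[ A_\sigma=(2b+3)B_\sigma,\qquad\text{where }
   B_\sigma=\theta I+(1-\theta)Q_\sigma\text{ and }\theta=\frac3{2b+3}. \]
We claim that $\lambda<2b+3$ if and only if $\val(w)<1$ for some $w$.

Suppose that $\val(w)\ge1$ for all words $w$ of the automaton. Products of the
original matrices $R_a$ have row sums $1$. For $w=w_0\#w_1\cdots\#w_m$ with
$m\ge1$ and no $\#$ in the $w_i$, we have
\[ R_w\one=\val(w_1)\cdots\val(w_{m-1})\,R_{w_0}\gamma\ \ge\ \tfrac12\one. \]
Each row of a product of the $Q_\sigma$ has the form $(y,0)$ or $(0,y)$, where
$y$ is a row of some $R_w$. So its sum is at least $1/2$. A product of the
$B_\sigma$ is a convex combination of products of the $Q_\sigma$, and hence
$a_t\ge(2b+3)^t/2$. Thus $\lambda\ge2b+3$.

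Suppose now that $\val(w)<1$. Multiply the matrices
$Q_aQ_*=\left(\begin{smallmatrix}R_a&0\\I&0\end{smallmatrix}\right)$ along the
word $w\#$. The product is block triangular, with diagonal blocks
$R_w\gamma e^\top$ and $0$. Its spectral radius is therefore $\val(w)<1$. By
idempotence, $B_\sigma^m=\theta^mI+(1-\theta^m)Q_\sigma$ tends to $Q_\sigma$ as
$m\to\infty$. The spectral radius is continuous, so some non-empty product of
the $B_\sigma$ has spectral radius less than $1$. The row sums of its powers
decay exponentially, and $\lambda<2b+3$.

Since $\lambda=\Lambda$, the result follows from Theorem~\ref{thm:pfa}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:easy} we have $\lambda\le\Lambda$. If $N_{2^n}=\infty$, then
$\lambda=\Lambda=\infty$, and Proposition~\ref{prop:eps} gives exact agreement
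in $2^n$ rounds. Otherwise $\Lambda\le g$ by Lemma~\ref{lem:oneround}, and
Proposition~\ref{prop:width} gives $\lambda\ge\Lambda$. So $\lambda=\Lambda$ in
both cases, and (a) follows from \eqref{eq:easy} and Proposition~\ref{prop:alg}.
In the second case, \eqref{eq:lambda} and Proposition~\ref{prop:width} yield
\begin{equation}\label{eq:final}
 \Lambda^t\exp\big(-c\,t^{1-1/(2g)}\big)\le N_t\le\Lambda^t .
\end{equation}
Together with Proposition~\ref{prop:eps} and $\lambda>1$, this proves (b).

For (c), a tour of depth $t$ can be guessed one step at a time. It is enough to
store two consecutive patterns and the intersection of the sets $S_j$ so far.
The width is obtained by cutting off shortest void intervals from the left,
which needs one more set and a counter up to $g^t$. By Savitch's theorem we can
thus decide whether $N_t$ is finite, and compute it if so, in space polynomial
in $t$ and the size of $\cN$.

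We first test whether $N_{2^n}=\infty$. If not, we take $t=C^{2g}$ for an
integer $C$ between $2gcm$ and $4gcm$. By \eqref{eq:final},
\[ 0\le\Lambda-N_t^{1/t}\le\Lambda\,c\,t^{-1/(2g)}\le\frac1{2m}, \]
so it suffices to compute $N_t^{1/t}$ with an error below $1/(2m)$. As
$\log t=O(g^2\log n+g\log m)$, the whole computation takes exponential space.
\end{proof}

Valency arguments on blocks of rounds thus determine the optimal rate of
agreement in every network model. The matching algorithms are simple in form.
At the end of each phase a process takes a weighted average, with weights that
depend only on its view of the communication. They do, however, use the names
of the processes and knowledge of the model, and their weights may be expensive
to compute.

We do not claim that our bounds on space or on the error term are tight, and
two questions remain. (1) What is the exact complexity of approximating
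$\Lambda$? (2) Can the factor $\exp(c\,t^{1-1/(2g)})$ in
Theorem~\ref{thm:main} be replaced by a polynomial in $t$? It would also be
interesting to know the optimal rates when the processes are anonymous, or have
no memory beyond their current value.

\end{document}
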